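\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\renewcommand{\qedsymbol}{q.e.d.}

\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HT}{\mathsf{HT}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\cone}{\mathsf{cone}}
\newcommand{\lcm}{\mathsf{lcm}}
\newcommand{\bs}{\backslash}

\title{On Finite Gr\"obner Bases in Monoid and Group Rings:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reinert proved that finitely generated right ideals have finite, computable
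Gr\"obner bases in the rings of finite, free and commutative monoids and of
finite, free, plain, context-free and nilpotent groups. We give a short proof
for all of these classes, with the same orderings and reductions and including
the two-sided cases. One dimension count replaces the separate termination
proofs for prefix reduction. One explicit formula replaces the inductive
construction of saturating sets for nilpotent groups.
\end{abstract}

\section{Introduction}

Buchberger's algorithm \cite{Bu65} turns generators of a polynomial ideal into a
confluent set of rules, and so decides membership in the ideal. Mora
\cite{Mo85} obtained such an algorithm for one-sided ideals in free monoid
rings. Both rely on a well-ordering of the terms that is preserved by
multiplication. A non-trivial group has no such ordering. Already for $a+1$ in
the ring of the infinite cyclic group, multiplication by a power of $a$ can move
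the head position from one term to the other.

Madlener and Reinert \cite{MR93,Re95} dealt with this by restricting reduction
and by \emph{saturating} each polynomial, that is, by adding enough of its
multiples to represent all the others. Reinert's thesis \cite{Re95} carries this
out for several classes of monoids and groups. Further accounts are
\cite{MR97,MR98b} and, in the general setting of function rings, \cite{Re03}.
Free group rings were also treated by Rosenmann \cite{Ro93}, and polycyclic group
rings by Lo \cite{Lo98} and by Madlener and Reinert \cite{MR98a}.

Most of the work in \cite{Re95} goes into two tasks. The first is the termination
of prefix completion. It is proved for free groups by a multiset ordering, and
for plain and context-free groups by following the lengths and final letters of
terms through every operation of a procedure. The second is saturation in
nilpotent groups, which takes two long inductions with many cases on signs of
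exponents. We replace these by the following observations.

\begin{itemize}
\item Let $I$ be a finitely generated right ideal in the prefix setting. The
polynomials obtained by appending a letter to all terms of an element of $I$ span
a subspace of finite codimension in $I$. No minimal head term of $I$ is a head
term of this subspace. Hence there are finitely many minimal head terms
(Lemma~\ref{lem.words}).
\item In a torsion-free nilpotent group, whether $z\circ t$ is smaller than $t$
is decided by one inequality on one exponent of $t$. Saturation therefore amounts
to taking least common multiples (Lemmas~\ref{lem.descent}
and~\ref{lem.nilsat}).
\end{itemize}

The surrounding scheme is not new. Completion with saturation is that of
\cite{MR93,Re95}, and the passage to the limit of a fair completion is standard
and is also used in \cite{Re95}. Sorting words by their last letter is a classical
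device for free algebras and free group algebras \cite{Co85,Le69}. Sets
recording which multipliers bring a term into head position occur in \cite{Re95}
and, for Laurent polynomials, in \cite{PU99}. We prove everything that we need,
apart from Dickson's lemma and the existence of the presentations that serve as
input.

Section~\ref{sec.def} fixes notation and describes these presentations.
Section~\ref{sec.red} gives the completion procedure and treats prefix and
commutative reduction. Section~\ref{sec.groups} deals with group rings. Together
they prove the main result of \cite{Re95}, which reads as follows.

\begin{theorem}[Reinert]\label{thm.main}
Let $\K$ be a field. Let $\M$ be one of the following finitely generated monoids,
presented and ordered as in Section~\ref{sec.pres}:
\begin{enumerate}
\item[(a)] a free monoid, a finite monoid, or a finite, free, plain or
context-free group, with prefix reduction;
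\item[(b)] a commutative monoid, with commutative reduction;
\item[(c)] a nilpotent group, with quasi-commutative reduction.
\end{enumerate}
Then every finitely generated right ideal of $\K[\M]$ has a finite Gr\"obner
basis, and a unique monic reduced one. If $\K$ and the ordering are computable,
these bases can be computed from generators of the ideal. In cases (b) and (c),
and for finite $\M$, the same holds for two-sided ideals.
\end{theorem}

\section{Basic Definitions}\label{sec.def}

The three reductions in Theorem~\ref{thm.main} differ only in the notion of
divisibility behind them. We define reduction once and then list the instances.

\subsection{Divisibility and Reduction}

Let $\M$ be a monoid with product $\circ$, identity $\lambda$ and a well-ordering
$\prec$. Its elements are called \emph{terms}, and $\ast$ is the product of
$\K[\M]$. The largest term of a polynomial $f\neq0$ is its \emph{head term}
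$\HT(f)$, and the coefficient of this term is $\HC(f)$. The products $f\ast u$
with $u\in\M$ are the \emph{translates} of $f$. For a subspace $V$ let $\HT(V)$
be the set of head terms of its non-zero elements.

\begin{definition}\label{def.div}
A \textbf{divisibility} on $\M$ is a partial ordering $\mid$, together with an
element $s\bs t\in\M$ for each pair $s\mid t$, that has the following properties.
Here $\cone(s)=\{t : s\mid t\}$ is the set of \emph{multiples} of $s$.
\begin{enumerate}
\item[(D1)] If $s\mid t$, then $s\preceq t$ and $s\circ(s\bs t)=t$. Moreover
$s\bs s=\lambda$, and $(r\bs s)\circ(s\bs t)=r\bs t$ whenever $r\mid s\mid t$.
\item[(D2)] If $r\prec s$ and $s\mid t$, then $r\circ(s\bs t)\prec t$.
\item[(D3)] The set $\cone(s)\cap\cone(t)$ is empty or is the cone of a term
$\lcm(s,t)$.
\end{enumerate}
\end{definition}

In all our instances these operations are evidently computable. For $g\neq0$ and
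a multiple $t$ of $\HT(g)$ we define the \textbf{lift}
\[
g[t]=\HC(g)^{-1}\cdot g\ast(\HT(g)\bs t).
\]
By (D2) it is monic with head term $t$. By (D1) we have
$g[s]\ast(s\bs t)=g[t]$ for $s\mid t$, so a lift of a lift of $g$ is a lift of
$g$. For a right ideal $I$ the set $\HT(I)$ is therefore closed under multiples.
Its minimal elements with respect to $\mid$ are the \emph{minimal head terms} of
$I$. By (D1), every element of $\HT(I)$ is a multiple of one of them.

\begin{definition}
A \textbf{reduction step} by a set $G$ replaces $p$ by $p-\alpha g[t]$, where
$g\in G$ and $\alpha t$ is a non-zero monomial of $p$ with $\HT(g)\mid t$. A set
$G\subseteq I\setminus\{0\}$ is a \textbf{Gr\"obner basis} of the right ideal $I$
if every term in $\HT(I)$ is a multiple of some $\HT(g)$ with $g\in G$. It is
\textbf{reduced} if none of its elements can be reduced by the others. A
Gr\"obner basis of a two-sided ideal is a Gr\"obner basis of it as a right ideal.
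\end{definition}

A step replaces one term by smaller ones, so reduction terminates. The next lemma
shows that a Gr\"obner basis has the two properties by which Gr\"obner bases are
defined in \cite{Re95}.

\begin{lemma}\label{lem.nf}
Let $G$ be a Gr\"obner basis of $I$. Then reduction by $G$ is confluent and
generates the congruence modulo $I$. Writing $\NF$ for the normal form, the
polynomials $t-\NF(t)$, where $t$ runs through the minimal head terms, form the
unique monic reduced Gr\"obner basis of $I$.
\end{lemma}

\begin{proof}
The irreducible terms are those outside $\HT(I)$. Hence two irreducible
polynomials that are congruent modulo $I$ are equal. Reduction terminates and
preserves congruence classes, so the first assertion follows.

A monic Gr\"obner basis is reduced exactly when its head terms are the minimal
head terms, each occurring once, and all its other terms lie outside $\HT(I)$.
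The only monic element of $I$ with head term $t$ and all other terms outside
$\HT(I)$ is $t-\NF(t)$.
\end{proof}

Every minimal head term is the head term of an element of $G$. So a finite $G$
yields the reduced basis effectively.

\subsection{Presentations}\label{sec.pres}

We use the presentations and orderings of \cite[Section 2.4 and Chapter 5]{Re95},
where references for their existence can be found. A well-ordering of a free or
free commutative monoid is \emph{admissible} if $\lambda$ is least and
multiplication on either side preserves $\prec$.

\paragraph{Free and finite monoids, plain groups.}
Here $\M$ is given by a finite convergent semi-Thue system on an alphabet
$\Sigma$. Its rules decrease an admissible well-ordering $\prec$ of $\Sigma^*$,
which may be arbitrary. We identify $\M$ with the set of irreducible, or
\emph{normal}, words. For a free monoid there are no rules. For a plain group,
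that is, a free product of finitely many finite groups and a free group, the
system is \emph{2-monadic}: every rule $l\to r$ has $|l|\le2$ and $|r|\le1$. In
addition, every letter has an inverse letter \cite{AMO86}. The usual presentation
of a free group is of this kind.

\paragraph{Context-free groups.}
Here $\M$ has a normal subgroup of finite index that is free on a finite set $X$.
Let $\E\ni\lambda$ be a totally ordered set of coset representatives, and let
$\Sigma=(\E\setminus\{\lambda\})\cup X\cup X^{-1}$. The normal words are the words
$ev$ with $e\in\E$ and $v$ freely reduced. They are compared first by length,
then by $e$, and then lexicographically by $v$.

\medskip
In all cases so far, $s\mid t$ means that $s$ is a prefix of $t$, and $s\bs t$ is
the remaining suffix. This gives \emph{prefix reduction}.

\paragraph{Commutative monoids.}
Let $\T$ be a free commutative monoid of finite rank with an admissible
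well-ordering. Then $\M$ is given by a finite convergent set of decreasing rules
on $\T$ and is identified with the irreducible terms. Divisibility and quotients
are those of $\T$. This gives \emph{commutative reduction}.

\paragraph{Nilpotent groups.}
Here $\M$ has a torsion-free normal subgroup $\N$ of finite index, with a totally
ordered set $\E\ni\lambda$ of coset representatives. The subgroup $\N$ has a
convergent presentation on $a_1^{\pm1},\dots,a_n^{\pm1}$ consisting of free
cancellation and rules
\begin{equation}\label{eq.cni}
a_j^{\delta}a_i^{\varepsilon}\to a_i^{\varepsilon}a_j^{\delta}w
\qquad(i<j,\ \ \delta,\varepsilon=\pm1),
\end{equation}
where $w$ involves only letters of index greater than $j$. Each term has a unique
form $t=ea_1^{t_1}\cdots a_n^{t_n}$ with $e\in\E$ and $t_i\in\mathbf Z$. Terms are
compared lexicographically by $(e,t_1,\dots,t_n)$, with the exponents well-ordered
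by
\begin{equation}\label{eq.z}
0\prec1\prec2\prec\cdots\prec-1\prec-2\prec\cdots.
\end{equation}
We put $s\mid t$ if $s$ and $t$ have the same $e$ and each $s_i$ lies between $0$
and $t_i$, inclusive, in the usual ordering of $\mathbf Z$. Then
$s\bs t=s^{-1}\circ t$. This gives \emph{quasi-commutative reduction}.

\medskip
Definition~\ref{def.div} will be verified for each of these relations below.

\section{Reduction in Monoid and Group Rings}\label{sec.red}

We first show that only two things are needed: saturating sets, and finiteness of
the set of minimal head terms. We then obtain both for prefix reduction under a
locality condition, and settle the commutative case.

\subsection{Saturation and Completion}

Fix a divisibility on $\M$.

\begin{definition}
A \textbf{saturating set} for $f\neq0$ is a finite set $\Sat(f)$ of non-zero
translates of $f$ such that every non-zero translate of $f$ is a scalar multiple
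of a lift of a member of $\Sat(f)$. For a set $F$ of non-zero polynomials put
$\Sat(F)=\bigcup_{f\in F}\Sat(f)$.
\end{definition}

The sets $F$ and $G=\Sat(F)$ generate the same right ideal. Translates of
translates are translates. Hence every non-zero translate of an element of $G$ is
a scalar multiple of a lift of an element of $G$. Let $W_t(G)$ be the span of all
lifts $g[s]$ with $g\in G$ and $s\prec t$.

\begin{lemma}\label{lem.crit}
Let $G$ be a union of saturating sets, possibly infinite. Suppose that
$g[c]-g'[c]\in W_c(G)$ whenever $g,g'\in G$ and $c=\lcm(\HT(g),\HT(g'))$ exists.
Then $G$ is a Gr\"obner basis of the right ideal $I$ that it generates.
\end{lemma}

\begin{proof}
Let $g[t]$ and $g'[t]$ be two lifts with the same head term. Then $c$ exists and
divides $t$, and
\[
g[t]-g'[t]=(g[c]-g'[c])\ast(c\bs t).
\]
This is a linear combination of translates $k[s]\ast(c\bs t)$ with $k\in G$ and
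$s\prec c$. By (D2) all terms of such a translate are smaller than $t$. By
saturation it is zero or a scalar multiple of a lift, so it lies in $W_t(G)$. Thus
all lifts with head term $t$ agree modulo $W_t(G)$.

By saturation the lifts span $I$. Given $0\ne f\in I$, let $t$ be least such that
$f$ is a combination of lifts with head terms $\preceq t$. Then
$f\in\alpha g[t]+W_t(G)$ for some $g\in G$, and $\alpha\neq0$ by the choice of
$t$. Hence $\HT(f)=t$, which is a multiple of $\HT(g)$.
\end{proof}

\medskip
\noindent\begin{minipage}{\textwidth}
\textbf{Procedure:} \textsc{Completion}
\smallskip\hrule\smallskip
\textbf{Given:} A finite set $F\subseteq\K[\M]\setminus\{0\}$.\\
\textbf{Find:} A finite Gr\"obner basis of the right ideal $I$ generated by $F$.
\begin{tabbing}
XX\=XX\=XX\=\kill
$G:=\Sat(F)$; \ $B:=$ a queue of all pairs from $G$;\\
\textbf{while} $B$ is not empty \textbf{do}\\
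\> remove the oldest pair $(g,g')$ from $B$;\\
\> \textbf{if} $c=\lcm(\HT(g),\HT(g'))$ exists \textbf{then}\\
\>\> $h:=$ a normal form of $g[c]-g'[c]$ with respect to $G$;\\
\>\> \textbf{if} $h\neq0$ \textbf{then} add $\Sat(h)$ to $G$ and append the new pairs to $B$;\\
\textbf{return} $G$
\end{tabbing}
\hrule
\end{minipage}

\begin{theorem}\label{thm.comp}
Suppose that every non-zero polynomial has a saturating set and that $I$ has
finitely many minimal head terms. Then \textsc{Completion} terminates and returns
a Gr\"obner basis of $I$.
\end{theorem}

\begin{proof}
Let $G_\infty\subseteq I$ be the union of the successive values of $G$, whether or
not the loop stops. Every pair from $G_\infty$ is eventually treated. All terms of
$g[c]-g'[c]$ are smaller than $c$, so its reduction uses only lifts from
$W_c(G_\infty)$. A non-zero remainder $h$ also lies in $W_c(G_\infty)$, since it
is a scalar multiple of a lift from $\Sat(h)$. By Lemma~\ref{lem.crit}, $G_\infty$
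is a Gr\"obner basis of $I$.

Each of the finitely many minimal head terms is thus the head term of an element
of $G_\infty$. After finitely many steps $G$ contains these elements and is itself
a Gr\"obner basis. From then on every $h$ is zero, and the queue empties.
\end{proof}

The proof is valid over any field. The procedure is an algorithm when $\K$, the
ordering and the sets $\Sat(f)$ are computable. Two-sided ideals are reached by
closing under left multiplication, as in \cite{KW90,Re95}.

\begin{corollary}\label{cor.two}
Suppose that $\M$ is generated as a monoid by a finite set $\Sigma$, that
saturating sets exist, and that every subset of $\M$ has finitely many minimal
elements with respect to $\mid$. Then finitely many calls of \textsc{Completion}
produce a finite Gr\"obner basis of the two-sided ideal generated by $F$.
\end{corollary}

\begin{proof}
Complete $F$ to $G$, and reduce all $a\ast g$ with $a\in\Sigma$ and $g\in G$. If
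all remainders vanish, the right ideal generated by $G$ is two-sided, and we are
done. Otherwise add the non-zero remainders to $G$ and repeat. The right ideals
obtained lie in the two-sided ideal generated by $F$. Their sets of head terms
increase strictly and are closed under multiples. The union of these sets has
finitely many minimal elements, so the chain is finite.
\end{proof}

\subsection{Prefix Reduction}

Let the elements of $\M$ be represented by a set of normal words over a finite
alphabet $\Sigma$ that is closed under taking subwords. Juxtaposition denotes
concatenation, and $x$ denotes a letter. Consider two conditions.
\begin{enumerate}
\item[(W1)] If $sx$ is normal, then $s\prec sx$, and $r\circ x\prec sx$ for all
$r\prec s$.
\item[(W2)] For each $s\in\M$ one can compute a number $\ell(s)$ such that the
word $(s\circ u)x$ is normal whenever $ux$ is normal and $|u|\ge\ell(s)$.
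\end{enumerate}
Under (W1) the prefix relation is a divisibility. Indeed, (D1) and (D2) follow by
appending one letter at a time. Condition (D3) holds because two prefixes of one
word are comparable.

\begin{lemma}\label{lem.words}
Assume (W1) and (W2). For $f\neq0$ let $\ell(f)$ be the maximum of $\ell(s)$ over
the terms $s$ of $f$.
\begin{enumerate}
\item The set $\Sat(f)=\{f\ast u : u\in\M,\ |u|\le\ell(f)\}\setminus\{0\}$ is a
saturating set for $f$.
\item The right ideal $I$ generated by a finite set $F$ of non-zero polynomials
has at most $|\Sat(F)|$ minimal head terms.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_x$ be the span of the terms $t$ for which $tx$ is normal. For
$0\ne g\in V_x$, the product $g\ast x$ arises by appending $x$ to every term, and
\begin{equation}\label{eq.append}
g\ast x=\HC(g)\cdot g[\HT(g)x].
\end{equation}
By (W2),
\begin{equation}\label{eq.local}
f\ast u\in V_x\qquad\text{whenever $ux$ is normal and $|u|\ge\ell(f)$.}
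\end{equation}
Since a lift of a lift is a lift, the first assertion follows from
\eqref{eq.append} and \eqref{eq.local} by induction on $|u|$.

For the second assertion consider the subspace
\[
J=\sum_{x\in\Sigma}(I\cap V_x)\ast x\ \subseteq\ I .
\]
By \eqref{eq.local}, $J$ contains $f\ast u$ for all $f\in F$ and $|u|>\ell(f)$.
Hence $\Sat(F)$ spans $I/J$.

Different summands of $J$ involve different terms, as the last letters differ. So
the head term of a non-zero element of $J$ is the head term of one of its
components. By \eqref{eq.append} it equals $\HT(g)x$ for some $0\ne g\in I$, and
it is therefore not minimal in $\HT(I)$.

Now choose one element of $I$ for each minimal head term. Every non-trivial linear
combination of these has a minimal head term and so lies outside $J$. Their number
is thus at most $\dim I/J\le|\Sat(F)|$.
\end{proof}

By Theorem~\ref{thm.comp}, part (a) of Theorem~\ref{thm.main} now reduces to
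checking (W1) and (W2). Condition (W1) holds whenever the rules decrease an
admissible ordering, since then $s\prec sx$ and $r\circ x\preceq rx\prec sx$.

\begin{corollary}\label{cor.free}
Theorem~\ref{thm.main} holds for free monoids and for finite monoids and groups.
\end{corollary}

\begin{proof}
For a free monoid, (W2) holds with $\ell(s)=0$. For a finite monoid it holds
vacuously if $\ell(s)$ is the greatest length of a normal word. In the finite case
Corollary~\ref{cor.two} applies as well.
\end{proof}

\subsection{Commutative Reduction}

In the free commutative monoid $\T$ the usual divisibility satisfies (D1)--(D3),
and $\Sat(f)=\{f\}$ is a saturating set. Dickson's lemma \cite{Di13} states that
every subset of $\mathbf N^n$ has finitely many minimal elements in the
componentwise ordering. So Theorem~\ref{thm.comp} applies to $\K[\T]$, where it is
Buchberger's theorem. We pass to $\M$ by the usual quotient construction
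(compare \cite[Section 4.5]{Re95}).

\begin{corollary}
Theorem~\ref{thm.main} holds for commutative monoids.
\end{corollary}

\begin{proof}
Divisors of irreducible terms are irreducible, and rewriting decreases terms.
Hence $\M$ inherits (D1)--(D3) from $\T$. Let $\pi:\K[\T]\to\K[\M]$ be the
homomorphism that rewrites each term to normal form. If $I$ is generated by $F$,
then $\pi^{-1}(I)$ is generated by $F$ and the binomials $l-r$ of the rules.
Compute a finite Gr\"obner basis $G$ of $\pi^{-1}(I)$.

If $g\in G$ has an irreducible head term, then $\pi(g)\in I$ has the same head
term. Any $0\ne f\in I$, read in $\K[\T]$, belongs to $\pi^{-1}(I)$. So $\HT(f)$
is a multiple of some $\HT(g)$ with $g\in G$, and this $\HT(g)$ is irreducible.
The polynomials $\pi(g)$ with $\HT(g)$ irreducible therefore form a Gr\"obner
basis of $I$.
\end{proof}

\section{Group Rings}\label{sec.groups}

For plain and context-free groups it remains to see that left multiplication by a
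fixed element changes only a bounded initial part of a normal word. For nilpotent
groups we write down the saturating sets explicitly.

\subsection{Free and Plain Groups}

Condition (W1) has already been checked. The claim at the start of the next proof
is the mirror image of an observation of Kuhn, reported in
\cite[Section 5.3]{Re95}.

\begin{lemma}\label{lem.plain}
For a plain group, (W2) holds with $\ell(s)=|s|$.
\end{lemma}

\begin{proof}
Let $a$ be a normal letter and $bw$ a normal word with first letter $b$. We claim
that the word $(a\circ b)w$ is normal.

A word is normal if its subwords of length at most two are. So the claim is clear
unless $a\circ b$ is a single letter $c$ and $w$ starts with a letter $d$ for
which there is a rule $cd\to r$. In that case let $a'$ be the letter inverse to
$a$. The word $a'r$ has length at most two and represents $b\circ d$, so it
reduces to the normal word $bd$. No rule increases length, so this reduction only
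replaces letters by letters. Thus $a'=b$ in $\M$, and $c=a\circ b=\lambda$, a
contradiction.

Left multiplication by $a$ therefore retains all letters of a non-empty normal
word except possibly the first. Let $ux$ be normal with $|u|\ge|s|$, and multiply
it by the letters of $s$ one after another. The final letter survives, so
$s\circ(ux)$ is a normal word $vx$. Cancelling $x$ in the group gives
$v=s\circ u$.
\end{proof}

\subsection{Context-free Groups}

\begin{lemma}\label{lem.cf}
For a context-free group, (W1) and (W2) hold.
\end{lemma}

\begin{proof}
Let $sx$ be normal. Then $s\prec sx$ by length. If $x\in\E$, then $s=\lambda$ and
there is no $r\prec s$. Otherwise let $r\prec s$. Either $r\circ x$ is shorter
than $r$, and hence than $sx$, or it is the word $rx$. Appending the same free
letter affects none of the three comparisons that define $\prec$, so in the second
case $rx\prec sx$. This proves (W1).

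For each $e\in\E$ write $s\circ e=e'z_e$ in normal form, and put
$\ell(s)=2+\max_e|z_e|$. Let $ux$ be normal, with $u=ev$ and $|u|\ge\ell(s)$. Then
$|v|>|z_e|$, so $s\circ u=e'(z_e\circ v)$ ends in the last letter of $v$. As $vx$
is freely reduced, $(s\circ u)x$ is normal. This proves (W2).
\end{proof}

Together with Lemma~\ref{lem.words}, Theorem~\ref{thm.comp} and
Corollary~\ref{cor.free}, these two lemmas prove part (a) of
Theorem~\ref{thm.main}.

\subsection{Nilpotent Groups}

From now on juxtaposition denotes the group product. Condition (D1) is immediate.
Two terms have a common multiple exactly when they have the same $e$ and no two
corresponding exponents have opposite signs. Their $\lcm$ then takes the exponent
of larger absolute value in each place, which gives (D3).

Let $\N_d=\langle a_d,\dots,a_n\rangle$ and $\N_{n+1}=\{\lambda\}$. By
\eqref{eq.cni}, $\N_d$ consists of the elements of $\N$ whose first $d-1$
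exponents vanish, it is normal in $\N$, and $a_d$ is central in $\N$ modulo
$\N_{d+1}$. Computing modulo $\N_{d+1}$, we obtain for $y\in\N_d$ and $u\in\N$
\begin{equation}\label{eq.shift}
(yu)_i=u_i\quad(i<d),\qquad (yu)_d=y_d+u_d .
\end{equation}
For $z\in\M$ we define the \emph{descent set} $D(z)=\{t\in\M : zt\prec t\}$.

\begin{lemma}\label{lem.descent}
Let $z\neq\lambda$ and $e\in\E$, and write $ze=e'y$ with $e'\in\E$ and $y\in\N$.
If $e'=e$, then $y\neq\lambda$; let $y_d$ be its first non-zero exponent. Then
\[
D(z)\cap e\N=
\begin{cases}
\emptyset & \text{if } e'\succ e,\\
\cone(e) & \text{if } e'\prec e,\\
\cone(ea_d^{-1}) & \text{if } e'=e \text{ and } y_d>0,\\
\cone(ea_d^{-y_d}) & \text{if } e'=e \text{ and } y_d<0.
\end{cases}
\]
\end{lemma}

\begin{proof}
We compare $t=eu$ with $zt=e'yu$. If $e'\neq e$, the representatives decide, and
$\cone(e)=e\N$. If $e'=e$, then by \eqref{eq.shift} we have $zt\prec t$ exactly
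when $y_d+u_d$ precedes $u_d$ in \eqref{eq.z}. For $y_d>0$ this means $u_d\le-1$.
For $y_d<0$ it means $u_d\ge-y_d$.
\end{proof}

In particular every $D(z)$ is closed under multiples. This is (D2): if $r\prec s$
and $s\mid t$, then $s\in D(rs^{-1})$, hence $t\in D(rs^{-1})$, that is,
$r(s^{-1}t)\prec t$.

\begin{lemma}\label{lem.nilsat}
A polynomial $f$ with $m\geq1$ terms has a computable saturating set with at most
$m|\E|$ elements.
\end{lemma}

\begin{proof}
For a term $s$ of $f$ and $e\in\E$ put
\[
C(s,e)=e\N\cap\bigcap_{r}D(rs^{-1}),
\]
where $r$ runs through the other terms of $f$. This is the set of those $t\in e\N$
for which $f\ast s^{-1}t$ has head term $t$. By Lemma~\ref{lem.descent} and (D3)
it is empty or equal to $\cone(c)$, with $c$ computed as an $\lcm$. In the second
case put $f\ast s^{-1}c$ into $\Sat(f)$.

The head term of any translate $f\ast u$ is $t=su$ for some term $s$ of $f$. So
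$t$ lies in some $C(s,e)=\cone(c)$, and
\[
f\ast u=(f\ast s^{-1}c)\ast(c\bs t)
\]
is a scalar multiple of a lift of $f\ast s^{-1}c$.
\end{proof}

\begin{example}
Let $\M=\N$ be the Heisenberg group, with $a_2a_1=a_1a_2a_3$ and $a_3$ central,
and let $f=\lambda+a_1+a_1a_2$. For $s=a_1$ we get
\[
D(a_1^{-1})\cap D(a_2a_3^{-1})=\cone(a_1)\cap\cone(a_2^{-1})=\cone(a_1a_2^{-1}).
\]
The terms $s=\lambda$ and $s=a_1a_2$ give $\cone(a_1^{-1})$ and $\cone(a_1a_2)$.
Hence $\Sat(f)=\{f\ast a_2^{-1},\ f\ast a_1^{-1},\ f\}$.
\end{example}

\begin{corollary}
Theorem~\ref{thm.main} holds for right ideals and two-sided ideals in nilpotent
group rings.
\end{corollary}

\begin{proof}
Fixing $e$ and a sign for each exponent covers $\M$ by finitely many sets. Under
$\mid$, each of them is isomorphic to $\mathbf N^n$. By Dickson's lemma every
subset of $\M$ has finitely many minimal elements. With Lemma~\ref{lem.nilsat},
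the hypotheses of Theorem~\ref{thm.comp} and Corollary~\ref{cor.two} are
satisfied.
\end{proof}

This completes the proof of Theorem~\ref{thm.main}. In every case the assertion on
reduced bases follows from Lemma~\ref{lem.nf}.

\section{Concluding Remarks}

The dimension count concerns the ideal and makes no reference to a procedure. This
is why no invariant has to be carried through the completion. It also bounds the
size of the reduced prefix basis by $|\Sat(F)|$. For free monoids and plain groups
it works for every admissible completion ordering, whether or not that ordering
respects length.

Nilpotency entered only through \eqref{eq.shift}. Suppose merely that
$\N_{d+1}$ is normal in $\N_d$ with infinite cyclic quotient generated by $a_d$,
and write the elements of $\N$ in the reversed form $a_n^{u_n}\cdots a_1^{u_1}$.
Then \eqref{eq.shift} still holds, by computing in $\N_d/\N_{d+1}$. The same
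argument therefore covers polycyclic-by-finite groups with these normal forms;
compare \cite{Lo98,MR98a}.

As in Theorem~\ref{thm.main}, the coefficients have been taken in a field
throughout. We have not addressed the extension to reduction rings outlined in
\cite[Chapter 6]{Re95}, nor the running time of the procedure.

\end{document}
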